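\documentclass[10pt,twocolumn]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.8cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}
\twocolumn[{
\begin{center}
{\Large\bf Shot-by-shot imaging of multiphoton Hong-Ou-Mandel\\[2pt]
interference at the collective quantum limit}\\[8pt]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{quote}\small
We prove that a camera placed behind a fixed network of beam splitters
performs an optimal collective measurement of the spatial state of highly
indistinguishable photons. For $n$ interfering photons in any number of
modes, the Gill--Massar trace of the Fisher information tends, at high
visibility, to $2-1/n$ times the maximum for photon-by-photon detection.
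No joint measurement of $n$ photons does better in this limit. For states
of rank two the scheme approaches the precision of unrestricted collective
tomography. It needs no reference beam, auxiliary photons or feedback.
With two modes, ideal detection and 96.3\% visibility, four photons
already outperform every measurement on pairs. We also prove Slater's
conjecture for the optimized Gill--Massar trace.
\end{quote}
\vspace{8pt}
}]

Cameras that locate individual photons have turned Hong-Ou-Mandel (HOM)
interference \cite{HOM} into an imaging tool. Jachura and Chrapkiewicz
\cite{JC} recorded the coalescence of pairs frame by frame, with a
visibility of 96.3\%. In a separate setting without interference they
obtained the intensity profiles of both photons. Interference with known
reference light was later shown to give the phase of a photon
\cite{Hologram} and its density matrix \cite{Trautmann,Tsujimoto}.
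Parniak \emph{et al.} \cite{Parniak} recognized that HOM imaging of two
unknown photons is a collective measurement. For two close point sources
it gives the full information on their centroid and half of that on their
separation. They noted that a projection of many photons onto permutation
symmetry sectors would recover the other half.

How much collective measurements can gain, and with what apparatus, is
known only in part. Gill and Massar \cite{GM} bounded the information
available from separate copies of a state. Zhu and Hayashi \cite{ZH}
showed that pairs raise this bound by exactly one half, and described
extending the bound to collective measurements as a long-standing open
problem. Slater \cite{Slater} had conjectured a value for any number of
nearly pure copies, mainly from calculations for the measurements of
Ref.~\cite{Vidal} on up to seven qubits. Two-copy measurements on qubits
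have been demonstrated \cite{Hou,Mansouri,Yung}, while the general
many-copy schemes rely on symmetry projections or quantum circuits
\cite{Bagan,HM,Zhou}. Fourier interferometers process many photons at
once, and with bucket detectors they efficiently measure
indistinguishability and overlaps \cite{Sanz,Robbio,Kotowski}. Such data
do not reveal which modes the photons occupy.

In this Letter we show that HOM imaging, extended to $n$ photons,
retrieves their whole spatial density matrix and reaches the limit for
all $n$-photon measurements as the visibility approaches unity. We
determine that limit as well. The mechanism is that each frame serves
twice. The positions of all clicks image the dominant mode, and the rare
frames forbidden for identical photons image the impurity, free from the
shot noise of that mode. The work is theoretical, and all numbers below
are values of closed formulas.

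We consider independent photons, each in the same unknown state of
$d=m+1\ge2$ spatial modes,
\begin{equation}
\rho=\lambda\ket\psi\bra\psi+\tau,\qquad \tr\tau=\epsilon=1-\lambda .
\end{equation}
Here $\psi$ is the dominant eigenmode, the impurity $\tau\ge0$ is
supported on $\psi^\perp$, and $0<\epsilon\le1/2$. The HOM visibility is
$V=\tr\rho^2$, so $\epsilon\le1-V$. We write $P$ for the projector onto
$\psi^\perp$.

In the proposed setup one photon enters each of $n\ge2$ ports, labeled by
an abelian group of order $n$. The output ports are labeled by its
characters $\chi$. The amplitude from input $i$ to output $\chi$ is
$\chi(i)/\sqrt n$ for every spatial mode. A cyclic group gives the Fourier
multiport. A power of $\mathbb Z_2$ gives the Sylvester network of
$(n/2)\log_2n$ balanced beam splitters, and $n=2$ is the HOM arrangement.
All output beams pass through the same mode converter, so that pixel $x$
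of each beam counts photons in mode $u_x$. The orthonormal basis
$\{u_x\}$ is drawn from the Haar measure for each frame and recorded. A
frame $y$ consists of this basis and the $n$ clicks $(\chi_l,x_l)$. Sums
over $y$ include the Haar average.

Let $I$ be the Fisher information matrix of one frame, and let $J$ be the
quantum Fisher information matrix of one photon. Both refer to all
parameters of the states with the same rank as $\rho$. We use the
standard figure of merit
\begin{equation}
T=\tr(J^{-1}I),\qquad \Gamma=\frac{T}{nm}.
\end{equation}
Photon-by-photon measurements, including adaptive ones, obey
$\Gamma\le1$ \cite{GM}. For full-rank states, measurements on pairs obey
$\Gamma\le3/2$ \cite{ZH}. Our main result is that the camera achieves
\begin{equation}
\Gamma\ge2-\frac1n-4\sqrt{n\epsilon},
\label{main}
\end{equation}
whereas every quantum measurement on $\rho^{\otimes n}$ satisfies
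\begin{equation}
\Gamma\le2-\frac1n+2n\epsilon .
\label{limit}
\end{equation}
Both bounds hold for all $n\ge2$, $d$, $\psi$ and $\tau$, and they meet as
$n\epsilon\to0$. By the chain rule for Fisher information,
Eq.~(\ref{limit}) also covers measurements adapted from frame to frame.

We first split $T$ into three parts, for an arbitrary measurement
$\{\Pi_y\}$. The probability $p=\tr(\Pi_y\rho^{\otimes n})$ is a
polynomial in $\rho$. Its gradient $G\ge0$ is defined by
$\delta p=\tr(G\,\delta\rho)$ and satisfies $\tr\rho G=np$. We suppress
the index $y$ and omit terms with a vanishing denominator, whose
numerators vanish too. For Hermitian matrices put
$\langle A,B\rangle=\operatorname{Re}\tr(\rho AB)$ and
$\|A\|^2=\langle A,A\rangle$, identifying matrices at zero distance. The
variation $\delta\rho=(L\rho+\rho L)/2$ gives
$\delta p=\langle G,L\rangle$, and it preserves the trace when
$\langle\id,L\rangle=0$. On these directions $J$ is the quadratic form
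$\|L\|^2$ and $I$ is the form
\begin{equation}
S(L)=\sum_y\frac{\langle G,L\rangle^2}{p}.
\end{equation}
Since $\|\id\|=1$ and $S(\id)=n^2$, we have $T=\sum_y\|G\|^2/p-n^2$. With
$g=PG\psi$ and $H=PGP$ this reads
\begin{gather}
T=T_0-n^2+T_{\rm mode}+T_{\rm imp},\label{split}\\
T_0=\sum_y\frac{\lambda\bra\psi G\ket\psi^2}{p},\quad
T_{\rm imp}=\sum_y\frac{\|H\|^2}{p},\nonumber\\
T_{\rm mode}=\sum_y\frac{\bra g(\lambda+\tau)\ket g}{p}.\nonumber
\end{gather}
Here $T_{\rm imp}$ is the trace of $S$ over matrices $L=PLP$, and
$T_{\rm mode}$ is its trace over $L=\ket a\bra\psi+\ket\psi\bra a$ with
$a\perp\psi$.

Next we sort the input by the number $k$ of photons in $\psi^\perp$, which
has the distribution $B_k=\binom nk\epsilon^k\lambda^{n-k}$. Then
$p=\sum_kp_k$, where $p_k\ge0$ has degree $k$ in $\tau$ and degree $n-k$
in $\lambda$, and $\sum_yp_k=B_k$. Thus
$\lambda\bra\psi G\ket\psi=\sum_k(n-k)p_k$. The Cauchy--Schwarz
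inequality places $\lambda T_0$ between the squared mean and the second
moment of $n-k$, that is,
\begin{equation}
-n^2\epsilon\le T_0-n^2\le-n(n-1)\epsilon .
\label{T0}
\end{equation}
Likewise $H=\sum_{k\ge1}H_k$, where $H_k\ge0$ is the gradient of $p_k$
with respect to $\tau$ at fixed $\lambda$. Homogeneity and
differentiation of $B_k$ give
\begin{equation}
\tr\tau H_k=kp_k,\qquad \sum_y\tr H_k=\frac{mkB_k}{\epsilon}.
\label{Hk}
\end{equation}
As $H_k^2\le(\tr H_k)H_k$, we have $\|H_k\|^2\le kp_k\tr H_k$. For any
set of values of $k$ it follows that
\begin{equation}
\Big\|\sum_kH_k\Big\|^2\le\Big(\sum_kp_k\Big)\Big(\sum_kk\tr H_k\Big).
\label{Hsum}
\end{equation}

We now turn to the camera, starting with the dominant mode. The network
conserves the total photon number in each mode $u_x$. The image summed
over output ports is therefore distributed exactly as for $n$ photons
detected without interference, and the full frame is at least as
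informative. Take $L=\ket a\bra\psi+\ket\psi\bra a$ and put
$a'=(\lambda+\tau)a$. Expressing the Haar average through a standard
complex Gaussian vector $z\in\mathbb C^d$, with
$z_0=\langle\psi|z\rangle$, we get
\begin{equation}
S(L)\ge\frac n2\,\E\,
\frac{|z_0|^2\,|\langle a'|z\rangle|^2}{\lambda|z_0|^2+\bra z\tau\ket z}.
\end{equation}
The variable $|z_0|^2$ is exponential and independent of $Pz$. We average
over it using Eq.~(5.1.20) of Ref.~\cite{AS},
\[
\int_0^\infty\frac{s\,e^{-u}}{u+s}\,du\le h(s)=s\ln(1+1/s),
\]
at $s=\bra z\tau\ket z/\lambda$. The function $h$ is increasing and
concave, and
\[
\E\,|\langle a'|z\rangle|^2\bra z\tau\ket z
=\epsilon|a'|^2+\bra{a'}\tau\ket{a'}\le2\epsilon|a'|^2 .
\]
Put $\kappa=h(2\epsilon/\lambda)$. Jensen's inequality and
$|a'|^2\ge\lambda\|L\|^2$ now give
\begin{equation}
S(L)\ge\frac n2(1-\kappa)\|L\|^2,\quad T_{\rm mode}\ge nm(1-\kappa).
\label{mode}
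\end{equation}
The inequality $\ln(1+u)\le u/\sqrt{1+u}$ shows that
$\kappa\le\sqrt{2\epsilon}$.

The information about the impurity lies in the correlations between
positions and ports. Each frame corresponds to a rank-one operator
$\ket\Psi\bra\Psi$, with amplitudes
\begin{equation}
\bra\Psi\bigotimes_i\ket{\phi_i}\propto
\sum_\pi\prod_{l=1}^n\chi_l(\pi_l)\,\langle u_{x_l}|\phi_{\pi_l}\rangle ,
\end{equation}
where $\pi$ runs over bijections from clicks to input ports. Shifting all
inputs by a group element $s$ multiplies the amplitude by $Q(s)$, where
$Q=\prod_l\chi_l$ can be read off the frame. We call a frame forbidden
if $Q$ is not the trivial character. Such a frame has $p_0=0$, which is
the known suppression law \cite{Tichy,Crespi}. It is also known that one
orthogonal photon violates this law with probability $1-1/n$
\cite{Stanisic,Chabaud}.

With spatial resolution the same symmetry says more. The sector $k=1$ is
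$\mathbb C^n\otimes\psi^\perp$, where the first factor specifies which
input carries the odd photon. The shift rule fixes the dependence on this
input up to a constant, as in the teleporter of Ref.~\cite{KLM}. Hence
the component of $\Psi$ in this sector is a product
$\ket{q}\otimes\ket w$, with $q_i=\overline{Q(i)}/\sqrt n$, and
\begin{equation}
p_1=\lambda^{n-1}\bra w\tau\ket w,\qquad H_1=\lambda^{n-1}\ket w\bra w .
\end{equation}
Although the frame does not identify the odd photon, it projects that
photon onto a single known mode. The vectors $q$ of different characters
are orthonormal. Completeness of the measurement therefore gives
$\sum\ket w\bra w=P$ for each character separately, so
\begin{equation}
\sum_{\rm forb}\ket w\bra w=(n-1)P .
\label{complete}
\end{equation}
Rotating the basis $\{u_x\}$ by a unitary that fixes $\psi$ rotates $w$
in the same way. The weights $|w|^2$ of the forbidden frames thus define
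a uniform measure, of total mass $(n-1)m$, on the projectors
$W=\ket w\bra w/|w|^2$.

To first order in $\epsilon$, the forbidden frames therefore act like
$n-1$ photons sent to an observer who knows $\psi$, filters it out, and
measures the remainder in a random basis. For $L=PLP$, that observer's
form $S$ per photon is
\begin{equation}
S_*(L)=m\,\E_W\frac{\langle W,L\rangle^2}{\tr\tau W},
\end{equation}
with $W$ uniform. Its trace is $m$, because $\|W\|^2=\tr\tau W$.

It remains to control the background from inputs with $k\ge2$. In a
forbidden frame write $p=p_1+p'$ and $H=H_1+H'$. For $t>0$ define
\[
X=\frac m\epsilon\tr\tau W,\quad \xi=\frac{t}{X+t},\quad
f=\frac m\epsilon\,\frac{\langle W,L\rangle}{X+t},
\]
with $f=0$ if $w=0$. We combine
$\langle H,L\rangle^2/p\ge2f\langle H,L\rangle-f^2p$ with
$2f\langle H',L\rangle\ge-f^2p'-\langle H',L\rangle^2/p'$ and find
\begin{align}
S(L)\ge{}&\lambda^{n-1}(n-1)m\,
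\E_W\frac{(1-\xi^2)\langle W,L\rangle^2}{\tr\tau W}\nonumber\\
&-\sum_{\rm forb}\Big[2f^2p'+\frac{\langle H',L\rangle^2}{p'}\Big].
\label{test}
\end{align}
The right side equals $(n-1)S_*(L)-D(L)$ for a nonnegative quadratic form
$D$.

Three estimates bound the trace of $D$. First, $\E\,\xi^2\le t$. Indeed,
$\xi^2$ is convex in $X$, so it suffices to treat $\tau$ of rank one.
Then $X=1$ if $m=1$, and otherwise $X$ has the density
$(1-1/m)(1-X/m)^{m-2}\le1$ on $[0,m]$, while $\int_0^\infty\xi^2dX=t$.
Second, the trace of the form $f^2$ is
$mX/[\epsilon(X+t)^2]\le m/(4t\epsilon)$, and
$\sum_yp'\le n(n-1)\epsilon^2/2$. Third, Eqs.~(\ref{Hk}) and (\ref{Hsum})
give
\[
\sum_{\rm forb}\frac{\|H'\|^2}{p'}\le\frac m\epsilon\sum_{k\ge2}k^2B_k
\le2mn(n-1)\epsilon .
\]
Using $1-\lambda^{n-1}\le n\epsilon$ and choosing $t=\sqrt{n\epsilon}/2$,
we obtain
\begin{align}
\tr D&\le(n-1)m\Big(t+\frac{n\epsilon}{4t}+3n\epsilon\Big)\nonumber\\
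&=(n-1)m\big(\sqrt{n\epsilon}+3n\epsilon\big).
\label{D}
\end{align}
Together with Eqs.~(\ref{split}), (\ref{T0}) and (\ref{mode}) this yields
\begin{equation}
\Gamma\ge1-\kappa+\frac{n-1}{n}\big(1-\sqrt{n\epsilon}-3n\epsilon\big)
-\frac{n\epsilon}{m}.
\label{sharp}
\end{equation}
The right side is at least $2-1/n-2\sqrt{n\epsilon}-4n\epsilon$. This
proves Eq.~(\ref{main}) for $n\epsilon\le1/4$. For larger $n\epsilon$ it
follows from $\Gamma\ge0$.

The gain over coincidence imaging without interference is much larger
than a factor of two. The information on the impurity is
$T-T_{\rm mode}$. Any fixed single-photon measurement, refined to rank one
and averaged over unitary rotations of $\rho$, becomes the random-basis
measurement. The latter has $T=m$ and $T_{\rm mode}\ge m(1-\kappa)$. On
average, fixed imaging thus gives at most
$m\kappa=O(m\epsilon\ln(1/\epsilon))$ per photon on the impurity, which
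vanishes for a good source. With interference the same quantity is at
least $m(1-1/n)$ in the limit.

We now prove the upper bound (\ref{limit}). Refining a measurement cannot
decrease $I$, so we may take $\Pi_y=\ket\Psi\bra\Psi$. Let
$e_1,\dots,e_m$ be an eigenbasis of $\tau$ in $\psi^\perp$, and let $A_j$
be the sum of $\ket\psi\bra{e_j}$ over the $n$ photons. Then
\begin{equation}
\lambda\langle e_j|g\rangle=\bra\Psi\rho^{\otimes n}A_j\ket\Psi .
\label{gj}
\end{equation}
Put $b_j=\bra\Psi A_j^\dagger\rho^{\otimes n}A_j\ket\Psi/\lambda$ and
$b=\sum_jb_j$. Completeness gives $\sum_yb_j=n$. The Cauchy--Schwarz
inequality then gives a form of the right logarithmic derivative bound
\cite{YL},
\begin{equation}
\sum_y\frac{|\bra{e_j}G\ket\psi|^2}{p}\le\frac n\lambda .
\label{RLD}
\end{equation}

Bounding $T_{\rm mode}$ and $T_{\rm imp}$ separately would miss the term
$-1/n$. It arises because the symmetric part of the sector $k=1$ cannot
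serve both at once. The component of $\Psi$ in that part is described by
$v_j=\bra{\psi}^{\otimes n}A_j\ket\Psi/\sqrt n$. For
$c=\lambda^{n-1}|v|^2$ we have $\tr H_1\ge c$ and
$\sum_yc=m\lambda^{n-1}$. Let $\alpha=p_0/p$. Equation (\ref{Hsum})
implies
\begin{equation}
\frac{\|H\|^2}{p}\le(1-\alpha)\sum_kk\tr H_k\le\sum_kk\tr H_k-\alpha c .
\label{Hup}
\end{equation}
In Eq.~(\ref{gj}) we split $\rho^{\otimes n}$ into its $k=0$ part, which
contributes $nc$ to $b$, and the rest. Applying the Cauchy--Schwarz
inequality to each part gives
\[
\sqrt{\lambda/p}\;|g|\le\sqrt{\alpha\,nc}+\sqrt{(1-\alpha)(b-nc)} .
\]
For $\theta=1-(1-\alpha)/n$ we have
$\alpha/\theta+(1-\alpha)(n-1)/n\le1$. A further application of the same
inequality yields
\begin{align}
\frac{\lambda|g|^2}{p}&\le\theta nc+\frac{n}{n-1}(b-nc)\nonumber\\
&=b-(1-\alpha)c+\frac{b-nc}{n-1}.
\label{gup}
\end{align}
The parameter $\alpha$ cancels when Eqs.~(\ref{Hup}) and (\ref{gup}) are
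added. We sum over $y$, using $\sum_kk^2B_k=n\epsilon+n(n-1)\epsilon^2$
and $1-\lambda^{n-1}\le(n-1)\epsilon$, and get
\[
\sum_y\frac{\lambda|g|^2+\|H\|^2}{p}\le m\big[2n-1+(n^2+n-1)\epsilon\big].
\]
By Eq.~(\ref{RLD}), $\sum_y\bra g\tau\ket g/p\le2n\epsilon$. Adding
$T_0-n^2$ to this term leaves at most $n(3-n)\epsilon\le2\epsilon$. Since
$n^2+n+1\le2n^2$, we arrive at $T\le m(2n-1+2n^2\epsilon)$, which is
Eq.~(\ref{limit}).

Slater \cite{Slater} conjectured that for non-separable measurements $T$
has the minimum $(2n-1)(d-1)$, reached in the pure-state limit. We take
this as a statement about $T$ optimized over measurements, for full-rank
states. Equations (\ref{main}) and (\ref{limit}) establish the limit. To
see that it is the minimum, consider Keyl's measurement \cite{Keyl} on
any full-rank $\rho$. Its vectors $\Psi$ are proportional to unitary
rotations of highest-weight vectors in the irreducible components of
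$(\mathbb C^d)^{\otimes n}$. By the QR decomposition,
$\Phi=(\rho^{1/2})^{\otimes n}\Psi/\sqrt p$ is again a highest-weight
vector with respect to some orthonormal basis of modes. Its weight
$\mu_1\ge\dots\ge\mu_d$ is a partition of $n$.

Let $E_{ab}$ be the sum of $\ket a\bra b$ over the photons, and define
\[
R_{ca}=\bra\Phi E_{ac}\ket\Phi,\quad
K_{ca}=\sum_b\bra\Phi E_{ab}E_{bc}\ket\Phi-dR_{ca}.
\]
Then $pR=\rho^{1/2}G\rho^{1/2}$. From
$\sum_yp\ket\Phi\bra\Phi=\rho^{\otimes n}$ we get $\sum_ypR=n\rho$ and
$\sum_ypK=n(n-1)\rho^2$. In the basis adapted to $\Phi$ both matrices are
diagonal. The norm $|E_{ba}\Phi|^2$ is $\mu_a-\mu_b$ for $b>a$ and zero
for $b<a$, so
\[
R_{aa}=\mu_a,\qquad K_{aa}=\mu_a^2-a\mu_a-\sum_{b>a}\mu_b .
\]
The matrix $nR^2-(2n-1)R-(n-1)K$ has first entry $(n-\mu_1)(n-1-\mu_1)$,
and its other entries are at least $\mu_a^2-\mu_a$. All are nonnegative
because the weights are integers. Hence
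$\sum_ypR^2\ge(2n-1)\rho+(n-1)^2\rho^2$, and
\begin{equation}
T=\sum_yp\tr(\rho^{-1}R^2)-n^2\ge(2n-1)(d-1),
\end{equation}
which completes the proof of the conjecture.

For states of rank two, $\tau=\epsilon\ket\phi\bra\phi$ with
$\epsilon<1/2$, the camera can be compared with joint measurements on
arbitrarily many photons. The Cram\'er--Rao value of the mean infidelity
after $N$ photons is $C/N$, where $C=(n/4)\tr(JI^{-1})$ \cite{GM,ZH}. The
$4m-1$ parameters fall into four blocks: the eigenvalue, the rotation of
$\psi$ toward $\phi$, and the rotations of $\psi$ and of $\phi$ toward the
unoccupied modes. Their dimensions are $1$, $2$, $2m-2$ and $2m-2$. For
any measurement the traces of $J^{-1}I$ on them are at most $n$,
$n/\lambda$, $n(m-1)$ and $n(m-1)$. The first bound is $I\le nJ$. The
others follow from Eq.~(\ref{RLD}), whose proof also applies with
$(\psi,\lambda)$ replaced by $(\phi,\epsilon)$. Each block contributes to
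$\tr(JI^{-1})$ at least its squared dimension divided by its trace, so for
every $n$
\begin{equation}
C\ge2m-\tfrac34-\epsilon .
\label{ultimate}
\end{equation}
For $m=1$ this is the known collective optimum \cite{Bagan,HM}.

The camera's Fisher information is invariant under unitaries commuting
with $\rho$. These act irreducibly and inequivalently on the four blocks,
so $I$ is block diagonal and proportional to $J$ on each. Equation
(\ref{mode}) covers the two blocks that rotate $\psi$. The form $S_*$
equals $\|L\|^2$ at $L=\ket\phi\bra\phi$. As its trace is $m$, it equals
$\|L\|^2/2$ on the last block. Passing to the trace-preserving direction
$\ket\phi\bra\phi-\epsilon\id$, of squared norm $\epsilon\lambda$,
subtracts $n^2\epsilon^2$ from $S$. For fixed $d$ and $n\epsilon\to0$,
Eq.~(\ref{D}) therefore gives
\begin{equation}
C\le m+\frac{n}{n-1}\Big(m-\frac34\Big)+O(\sqrt{n\epsilon}).
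\end{equation}
With $n$ of order $\epsilon^{-1/3}$ the camera comes within
$O(\epsilon^{1/3})$ of the bound (\ref{ultimate}). By contrast,
$\Gamma\le1$ forces $C\ge(4m-1)^2/(4m)$ for photon-by-photon schemes. For
many modes, interference thus halves the required number of photons.

The advantage is already present at realistic visibility. Take $d=2$,
with Bloch radius $r=\sqrt{2V-1}$, and the Sylvester network. For each of
the two angles, the summed image provides the fraction
\begin{align}
j_\perp&=\frac14\int_{-1}^1\frac{1-u^2}{1+ru}\,du\nonumber\\
&=\frac1{2r^2}-\frac{1-r^2}{4r^3}\ln\frac{1+r}{1-r}
\end{align}
of the quantum Fisher information. The operators of the allowed frames
sum to the average of the $n$ shifts, and each nontrivial shift consists
of $n/2$ swaps. A frame is therefore forbidden with probability
$F=(1-1/n)(1-V^{n/2})$. The quantum Fisher information for $V$ is
$[2(1-V)(2V-1)]^{-1}$, so merely counting these frames provides the
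fraction
\begin{equation}
j_\parallel=\frac{2(1-V)(2V-1)}{nF(1-F)}\Big(\frac{dF}{dV}\Big)^2 .
\end{equation}
Since $I$ is diagonal, $\Gamma\ge2j_\perp+j_\parallel$ and
$4C\le2/j_\perp+1/j_\parallel$. As an illustration we use the visibility
$V=0.963$ of Ref.~\cite{JC}. Then $j_\perp\approx0.458$, and
$j_\parallel\approx0.472$, $0.694$ and $0.779$ for $n=2$, $4$ and $8$.
Table~\ref{tab} shows that four photons and four beam splitters surpass
every measurement on pairs in both figures of merit.

\begin{table}[t]
\centering\small
\caption{Two-mode tomography at $V=0.963$ with ideal detectors. Larger
$\Gamma$ and smaller $C$ are better.}
\label{tab}
\smallskip
\begin{tabular}{lcc}
\hline
Measurement & $\Gamma$ & $C$\\
\hline
Random bases, no interference & $1$ & $4.06$\\
Any photon-by-photon scheme & $\le1$ & $\ge2.25$\\
Any scheme on pairs & $\le1.5$ & $\ge1.5$\\
\hline
HOM imaging, $n=2$ & $\ge1.38$ & $\le1.63$\\
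HOM imaging, $n=4$ & $\ge1.60$ & $\le1.46$\\
HOM imaging, $n=8$ & $\ge1.69$ & $\le1.42$\\
\hline
Any collective measurement & $\le2.02$ & $\ge1.23$\\
\hline
\end{tabular}
\end{table}

Two assumptions can be relaxed. The mode converter spreads the
information over all parameters, including phases, but the limit of
$\Gamma$ does not depend on it. Fix the pixel basis, with
$\langle u_x|\psi\rangle\ne0$ for all $x$, and let $\epsilon\to0$ with
$\tau/\epsilon$ fixed and positive definite on $\psi^\perp$. The
contribution of the summed image to $T_{\rm mode}$ tends to
$n\sum_x|Pu_x|^2=nm$. Each forbidden frame with $w\ne0$ has
$\|H\|^2/p\to|w|^2$, and these terms add up to $(n-1)m$ by
Eq.~(\ref{complete}). So $\Gamma\to2-1/n$ for a bare camera as well.

The detection efficiency $\eta$ may also be below one. The summed image
then retains a fraction $\eta$ of its information, and complete frames
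occur with probability $\eta^n$. In Eq.~(\ref{sharp}) the term $1-\kappa$
is multiplied by $\eta$ and the next term by $\eta^n$. As $\epsilon\to0$
the bound becomes $\eta+\eta^n(1-1/n)$, compared with at most $\eta$ for
photon-by-photon detection with the same loss. An advantage remains at
any efficiency, but a substantial one requires $\eta^n$ of order one.

We have neglected dark counts and detector dead zones. We have also
assumed that all distinguishability lies in the resolved modes. Any
unresolved part adds background to the forbidden frames, as in
Ref.~\cite{Parniak}. Optimality of the camera is established for small
$n\epsilon$. For ranks above two it refers to $\Gamma$ and to measurements
on the same number of photons.

In conclusion, we have shown that shot-by-shot imaging of HOM interference
retrieves the complete spatial state of highly indistinguishable photons
with the largest Gill--Massar trace allowed by quantum mechanics. This
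holds for every number of photons and modes, with error terms independent
of the dimension. For rank-two states, passive optics and a camera
approach the precision of unrestricted collective tomography.

The derivation applies equally to spectral and temporal modes, provided
the detector resolves them. The multiports now used to benchmark
single-photon sources could therefore also identify the modes responsible
for imperfect visibility. Whether passive optics can offer a comparable
gain for strongly mixed light remains open.

\end{document}
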